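\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\newcommand{\al}{\alpha}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\hh}{\hat{h}}
\newcommand{\hL}{\hat{\Lambda}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1\,,\,#2\rangle}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\mt}{\tilde{m}}
\newcommand{\Pet}{\mathbb{P}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem*{statement}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\title[$k$-double Schur functions by interpolation]{$k$-double Schur functions,
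Newton interpolation, and the affine Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam and Shimozono's theorem, that $k$-double Schur functions and affine double
Schur functions represent the equivariant Schubert classes of the affine
Grassmannian of $SL_{k+1}$, is derived from Newton's interpolation formula and
one dimension count.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Let $n=k+1\ge2$, and let the diagonal torus $T\subset GL_n$ act on the affine
Grassmannian $\Gr$ of $SL_n$. The equivariant homology $H_T(\Gr)$ and cohomology
$H^T(\Gr)$ are dual Hopf algebras over $S=H^T(\pt)$. Their Schubert bases
$[X_{w_\la}]_T$ and $[X_{w_\la}]^T$ are indexed by the partitions $\la$ with
$\la_1<n$. The purpose of this article is to give a short proof that these bases
are represented by the symmetric functions of Lam and Shimozono \cite{LS}.

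The \defn{affine double Schur functions} $\tF_\la(x\|a)$ belong to a quotient
$\La^{(n)}(x\|a)$ of the ring of double symmetric functions. Their coefficients
in Molev's double monomial basis \cite{Mol} are read off from products of special
elements of the affine nilHecke ring. The \defn{$k$-double Schur functions}
$s^{(k)}_\la(y\|a)$ are the dual family, and $\hL_{(n)}(y\|a)$ is their span. We
keep all of these definitions, and prove:

\begin{statement}[Lam and Shimozono]\
\begin{enumerate}
\item The assignments $s^{(k)}_\la(y\|a)\mapsto[X_{w_\la}]_T$ and
$[X_{w_\la}]^T\mapsto\tF_\la(x\|a)$ define mutually dual isomorphisms of Hopf
algebras
\[
\kappa:\hL_{(n)}(y\|a)\to H_T(\Gr),\qquad
\kappa^*:H^T(\Gr)\to\La^{(n)}(x\|a).
\]
\item The restriction of $[X_{w_\la}]^T$ to a $T$-fixed point $w$ equals
$\epsilon_w(\tF_\la(x\|a))$, where $\epsilon_w$ is an explicit substitution of
$a$-variables for $x$-variables.
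\end{enumerate}
\end{statement}

Without the torus, the ring $H^*(\Gr)$ was computed by Bott \cite{Bott} and the
Schubert bases were identified by Lam \cite{Lam}. The proof in \cite{LS} starts
from Lam's theorem. It uses double Schur functions on the infinite Grassmannian
to identify $\La^{(n)}(x\|a)$ with the small torus GKM ring of \cite{GKM}. It
then compares coproducts of special classes and appeals to Peterson's isomorphism
\cite{P}. That the $\tF_\la(x\|a)$ form a basis is deduced from the triangularity
of the non-equivariant affine Schur functions. Anderson \cite{A} later obtained
a presentation of $H^T(\Gr)$ from Bott's theorem and Nakayama's lemma.

We use none of these results. The only geometric inputs are the localization
formula of Kostant, Kumar and Arabia, valid for every Kac-Moody flag variety, and
the description of the Hopf structure by multiplication of loops. Both are stated
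in \S\ref{SS:geometry}.

Our strategy is to go once around a triangle of graded $S$-modules
\[
M\xrightarrow{\ \pi\ }\La^{(n)}(x\|a)\xrightarrow{\ \epsilon\ }H^T(\Gr)
\xrightarrow{\ \phi\ }M .
\]
Here $M$ is the span of the double monomial functions with $\la_1<n$, the map
$\pi$ is the projection, $\epsilon$ collects the substitutions $\epsilon_w$, and
$\phi$ is the matrix that defines the $\tF_\la(x\|a)$. Newton's interpolation
formula shows that the composite is the identity. The three modules have the same
finite dimension in each degree, so all three maps are bijective. This gives at
one stroke the presentation of $H^T(\Gr)$, the basis property of the
$\tF_\la(x\|a)$, and part (2). Part (1) is then checked at the fixed points.

Two ideas are borrowed. The first is to let the nilHecke ring act on symmetric
series, with translations acting by multiplication. The closest source is the
work of Ikeda, Shimozono and Yamaguchi \cite{ISY}. They \emph{define}
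$K$-homology Schubert functions by applying Demazure operators to $1$, and they
also discuss the version for homology. They trace the method to Peterson, to
Nakagawa and Naruse, and to \cite{LLS}; see \cite{BIS} for orthogonal groups. In
particular we claim no novelty for the operator formula
$s^{(k)}_\la(y\|a)=A_{w_\la}\cdot1$ that appears below. The second idea is to
prove that a map onto $H^T(\Gr)$ is bijective by combining injectivity with a
count of graded dimensions, as Bezrukavnikov and Finkelberg do in
\cite[\S3.1]{BF}. What we add is the triangle, which supplies the injectivity and
identifies the Schubert classes at the same time.

\section{The nilHecke ring and the affine Grassmannian}
Cohomology has rational coefficients, and cohomological degrees are halved. We
have $S=\Q[a_i\mid i\in\Z/n\Z]$ with $\deg a_i=1$, and we write $\F$ for its
fraction field. Our conventions are those of \cite{LS}. They become shorter if we
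set
\[
b_i=a_{1-i},\qquad \al_i=b_{i+1}-b_i\qquad\text{for $i\in\Z/n\Z$.}
\]

\subsection{Affine symmetric group}
The group $\tS_n$ is generated by the permutations $s_i$ of $\Z$, for
$i\in\Z/n\Z$, where $s_i$ exchanges $i+mn$ with $i+1+mn$ for all $m$. The $s_i$
with $i\ne0$ generate $S_n$. Let $Q^\vee=\{\nu\in\Z^n\mid\sum_i\nu_i=0\}$, and
define the translation $t_\nu\in\tS_n$ by $t_\nu(i)=i+n\nu_i$ for $1\le i\le n$.
Each $w\in\tS_n$ is uniquely $t_\nu u$ with $\nu\in Q^\vee$ and $u\in S_n$, and
$ut_\nu u^{-1}=t_{u\nu}$. We write $\bar s_i$ for the $S_n$-component of $s_i$.
Thus $\bar s_i=s_i$ for $i\neq0$, while $s_0=t_{(1,0,\dotsc,0,-1)}\bar s_0$ with
$\bar s_0$ the transposition of $1$ and $n$. The group $\tS_n$ acts on $S$ and
$\F$ by $w(b_i)=b_{w(i)}$. The kernel of this action is the group of
translations.

Let $\tS_n^0$ be the set of shortest representatives of the cosets $wS_n$, and
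let $\B$ be the set of partitions $\la$ with $\la_1<n$. The standard indexing
\cite{LM} is the bijection
\[
\B\to\tS_n^0,\qquad
\la\mapsto w_\la=\dotsm(s_{\la_2-2}\dotsm s_0s_{-1})(s_{\la_1-1}\dotsm s_1s_0),
\]
for which $\ell(w_\la)=|\la|$.

\subsection{The nilHecke ring and the Peterson subalgebra}
Let $\A_\F=\bigoplus_{w\in\tS_n}\F w$, with $wq=w(q)w$ for $q\in\F$. The elements
$A_i=\al_i^{-1}(s_i-1)$ have square zero and satisfy the braid relations
\cite{KK}. Products along reduced words give an $\F$-basis $\{A_w\}$ of $\A_\F$.
The \defn{affine nilHecke ring} is the subring $\A=\bigoplus_wSA_w$ generated by
$S$ and the $A_i$. It is graded, with $\deg A_i=-1$. Since $s_i=1+\al_iA_i$, it
contains $\tS_n$ in degree zero. Define $\xi^v(w)\in S$ by
\begin{equation}\label{E:xi}
w=\sum_{v\in\tS_n}\xi^v(w)A_v.
\end{equation}

The \defn{Peterson subalgebra} $\Pet$ is the centralizer of $S$ in $\A$. Since
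the translations are exactly the elements acting trivially on $S$, we have
$\Pet=\A\cap\bigoplus_\nu\F t_\nu$. The following lemma of Peterson \cite{P,Lam}
is needed in order to define the functions $\tF_\la$. For completeness we include
a proof, which uses Peterson's action of $\A$ on $\Pet$ (compare \cite{ISY}).

\begin{lem}\label{L:j}
For each $v\in\tS_n^0$ there is a unique $j_v\in\Pet$ such that
$j_v-A_v\in\bigoplus_{x\notin\tS_n^0}SA_x$. It is homogeneous of degree
$-\ell(v)$, and the $j_v$ form an $S$-basis of $\Pet$.
\end{lem}
\begin{proof}
The left ideal $J=\sum_{i\ne0}\A_\F A_i$ has the $A_x$ with $x\notin\tS_n^0$ as
an $\F$-basis. It is also the left ideal generated by the $u-1$ with $u\in S_n$,
so the $\F$-span of the translations is a complement to it. Hence $\Pet\cap J=0$.
This gives uniqueness, and reduces the basis property to existence.

For $z\in\Pet$ and $i\in\Z/n\Z$ put
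\[
z'=\al_i^{-1}(s_iz\bar s_i-z)=A_iz\bar s_i+z\,\al_i^{-1}(\bar s_i-1).
\]
The first expression lies in the span of the translations and is congruent to
$A_iz$ modulo $J$. The second lies in $\A$, because $\al_i^{-1}(\bar s_i-1)$ is
conjugate to $A_1$ under $S_n$. So $z\mapsto z'$ maps $\Pet$ to itself and lowers
degrees by one. Starting from $z=1$ and following a reduced word of $v$ from the
right, we obtain $j_v$.
\end{proof}

Write $j_r=j_{w_{(r)}}$ for $1\le r<n$. For $\la,\mu\in\B$, the
\defn{equivariant $k$-Kostka coefficient} $K_{\la\mu}\in S$ is the coefficient of
$A_{w_\la}$ in $j_{\mu_1}j_{\mu_2}\dotsm$. It is homogeneous of degree
$|\la|-|\mu|$, and so vanishes if $|\mu|>|\la|$.

\subsection{Equivariant (co)homology}\label{SS:geometry}
The $T$-fixed points of $\Gr$ are indexed by $\tS_n/S_n$. Let $\iota_w$ be the
inclusion of the point $wS_n$, and put $\iota_\nu=\iota_{t_\nu}$. We use two
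standard facts.
\begin{enumerate}
\item[(G1)] (\cite{KK,Ar}; see \cite[Chapter 11]{Ku}.) The $S$-module $H^T(\Gr)$
is free on the classes $[X_v]^T$ for $v\in\tS_n^0$. The class $[X_v]^T$ has
degree $\ell(v)$, and $\iota_w^*[X_v]^T=\xi^v(w)$ for all $w\in\tS_n$.
\item[(G2)] (\cite[Chapter 8]{PS}.) The space $\Gr$ is identified with the group
of based polynomial loops in $SU(n)$, on which the compact torus acts by
conjugation. The fixed point $t_\nu$ is the loop
$z\mapsto\mathrm{diag}(z^{\nu_1},\dotsc,z^{\nu_n})$.
\end{enumerate}
The sources for (G1) work with the maximal torus of the Kac-Moody group, and we
have restricted to $T$.

The coproduct of $H^T(\Gr)$ is pullback along multiplication of loops. By (G2)
the counit is $\iota_0^*$, and
\begin{equation}\label{E:loop}
(\iota_\nu^*\otimes\iota_{\nu'}^*)\circ\Delta=\iota_{\nu+\nu'}^*.
\end{equation}
The homology $H_T(\Gr)=\bigoplus_vS[X_v]_T$ is the dual Hopf algebra, and the
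$[X_v]_T$ are dual to the $[X_v]^T$.

Since \eqref{E:xi} is a change of basis over $\F$, it follows from (G1) that an
element of $H^T(\Gr)$ is determined by its images under the $\iota_\nu^*$.
Likewise an element of $H^T(\Gr)\otimes_SH^T(\Gr)$ is determined by its images
under the $\iota_\nu^*\otimes\iota_{\nu'}^*$.

\section{Double symmetric functions and their duals}
In \cite{LS} the objects of this section are first defined over
$\Q[a_i\mid i\in\Z]$, and the indices are then reduced modulo $n$. The
definitions commute with this reduction, so we work over $S$ from the start. We
usually omit the arguments $(x\|a)$ and $(y\|a)$.

\subsection{Two dual Hopf algebras}
The ring of \defn{double symmetric functions} is the polynomial ring
$\La=S[p_1,p_2,\dotsc]$ in the primitive elements
$p_r=\sum_{i\ge1}(x_i^r-a_i^r)$, where $\deg p_r=r$. Let
$\hL=\prod_\la Sp_\la[y]$ be the ring of symmetric series in $y_1,y_2,\dotsc$
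over $S$, with the power sums $p_r[y]$ primitive. The Hall pairing
\[
\ip{p_\la}{p_\mu[y]}=z_\la\delta_{\la\mu}
\]
identifies $\hL$ with $\mathrm{Hom}_S(\La,S)$. The Hopf operations of $\hL$ are
the transposes of those of $\La$, the coproduct of $\hL$ taking values in the
completed tensor square.

We set $\deg y_i=-1$, and call a series homogeneous if all its terms have the
same total degree in $a$ and $y$. For homogeneous $f$ and $g$, the polynomial
$\ip fg$ has degree $\deg f+\deg g$, and it vanishes if this number is negative.

\subsection{Dual homogeneous and double monomial functions}
Put
\[
\Omega(t)=\prod_{i\ge1}\frac1{1-ty_i},\qquad
G(t)=\frac{\Omega(t)}{\Omega(b_0)},\qquad
E_r(t)=(t-b_0)(t-b_1)\dotsm(t-b_{r-1}).
\]
The coefficient of each monomial in $y$ in $G(t)$ lies in $S[t]$, and the
$E_r(t)$ form an $S$-basis of $S[t]$. The \defn{dual homogeneous symmetric
functions} $\hh_r\in\hL$ are defined by
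\begin{equation}\label{E:hh}
G(t)=\sum_{r\ge0}\hh_r\,E_r(t).
\end{equation}
This is a Newton interpolation series. For $r<n$ the nodes $b_0,\dotsc,b_r$ are
distinct, and Newton's formula expresses $\hh_r$ as a divided difference:
\begin{equation}\label{E:Newton}
\hh_r=G[b_0,\dotsc,b_r],\qquad\text{where}\quad G[c]=G(c),\quad
G[\dotsc,c,c']=\frac{G[\dotsc,c']-G[\dotsc,c]}{c'-c}.
\end{equation}

The product $\hh_\mu=\hh_{\mu_1}\hh_{\mu_2}\dotsm$ is homogeneous of degree
$-|\mu|$ and reduces to $h_\mu[y]$ at $a=0$. It is therefore $h_\mu[y]$ plus
terms of higher order in $y$. Consequently $\La$ has a unique basis $\{m_\la\}$
with
\begin{equation}\label{E:m}
\ip{m_\la}{\hh_\mu}=\delta_{\la\mu},
\end{equation}
and $m_\la$ is homogeneous of degree $|\la|$. These are Molev's \defn{double
monomial symmetric functions}.

\subsection{The quotient and its specializations}\label{SS:quotient}
Let $\mt_r\in\La$ be obtained from $E_r(t)-E_r(0)$ by replacing each $t^i$ with
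$p_i$. Define
\[
I_n=(\mt_r\mid r\ge n),\qquad \La^{(n)}=\La/I_n.
\]
The element $\mt_r$ is homogeneous and primitive, and lies in
$p_r+\sum_{i<r}Sp_i$. So $\La^{(n)}$ is a graded Hopf algebra with $S$-basis
$\{p_\la\mid\la\in\B\}$.

For $w\in\tS_n$, list the set $w(\Z_{\le0})$ as $i_1>i_2>\dotsm$. Let
$\epsilon_w:\La\to S$ be the substitution $x_m\mapsto a_{1-i_m}=b_{i_m}$, which
sends $x_m$ to $a_m$ for all large $m$. If $w=t_\nu u$ with $u\in S_n$, then
$w(\Z_{\le0})=\{i+mn\mid1\le i\le n,\ m<\nu_i\}$. Hence $\epsilon_w$ depends only
on $\nu$. We also denote it by $\epsilon_\nu$, and we have
\begin{equation}\label{E:eps}
\epsilon_\nu(p_r)=\sum_{i=1}^n\nu_ib_i^r.
\end{equation}
Finally, put $\Omega_\nu=\prod_{i=1}^n\Omega(b_i)^{\nu_i}\in\hL$.

\begin{lem}\label{L:eps}
For $\nu,\nu'\in Q^\vee$ and $f\in\La$ we have
\[
\epsilon_\nu(I_n)=0,\qquad
(\epsilon_\nu\otimes\epsilon_{\nu'})\circ\Delta=\epsilon_{\nu+\nu'},\qquad
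\epsilon_\nu(f)=\ip f{\Omega_\nu}.
\]
\end{lem}
\begin{proof}
For $r\ge n$ every $b_i$ is a root of $E_r$, so
$\epsilon_\nu(\mt_r)=\sum_i\nu_i(E_r(b_i)-E_r(0))=-E_r(0)\sum_i\nu_i=0$. The
second identity compares two $S$-algebra maps that agree on each $p_r$, by
\eqref{E:eps}. The third follows from
\[
\Omega_\nu=\exp\Bigl(\sum_{r\ge1}\epsilon_\nu(p_r)\frac{p_r[y]}r\Bigr)
=\sum_\la z_\la^{-1}\epsilon_\nu(p_\la)\,p_\la[y].\qedhere
\]
\end{proof}

\section{The nilHecke action on symmetric series}
Let $S_n$ act on the coefficients of symmetric series over $\F$. We have
$\Omega_{\nu+\nu'}=\Omega_\nu\Omega_{\nu'}$ and $u(\Omega_\nu)=\Omega_{u\nu}$.
Therefore, as in \cite{ISY}, the rule
\[
(q\,t_\nu u)\cdot g=q\,\Omega_\nu\,u(g)\qquad
\text{for $q\in\F$, $\nu\in Q^\vee$, $u\in S_n$}
\]
makes these series into an $\A_\F$-module. For $\la\in\B$ put
\[
\sigma_\la=A_{w_\la}\cdot1.
\]

\begin{prop}\label{P:action}
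Let $\la,\mu\in\B$, $w\in\tS_n$ and $f\in\La$.
\begin{enumerate}
\item The series $\sigma_\la$ lies in $\hL$, is homogeneous of degree $-|\la|$,
and annihilates $I_n$.
\item $\epsilon_w(f)=\sum_{\la\in\B}\xi^{w_\la}(w)\ip f{\sigma_\la}$.
\item $\hh_\mu=\sum_{\la\in\B}K_{\la\mu}\,\sigma_\la$.
\end{enumerate}
\end{prop}
\begin{proof}
The generator $s_i$ acts by exchanging $b_i$ and $b_{i+1}$, followed when $i=0$
by multiplication by $\Omega(b_1)/\Omega(b_0)$. This operation preserves $\hL$
and degrees, and becomes the identity on setting $b_i=b_{i+1}$. So $A_i$
preserves $\hL$ and lowers degrees by one. Moreover $\sigma_\la$ is a finite
$\F$-linear combination of the $\Omega_\nu$, which annihilate $I_n$ by
Lemma~\ref{L:eps}. This proves (1).

If $v\notin\tS_n^0$, then some reduced word of $v$ ends in $s_i$ with $i\ne0$,
and so $A_v\cdot1=0$. Thus
\begin{equation}\label{E:one}
z\cdot1=\sum_{\la\in\B}z_{w_\la}\sigma_\la\qquad
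\text{for every $z=\sum_vz_vA_v\in\A$.}
\end{equation}
Taking $z=w=t_\nu u$ gives $\Omega_\nu=\sum_\la\xi^{w_\la}(w)\sigma_\la$. Pairing
with $f$ proves (2).

For $0\le r\le n-2$ we have
\[
s_r\cdot G[b_0,\dotsc,b_r]=G[b_0,\dotsc,b_{r-1},b_{r+1}].
\]
Indeed, for $r=0$ this says $s_0\cdot1=\Omega(b_1)/\Omega(b_0)$. For $r>0$ it
holds because $s_r$ fixes $b_0,\dotsc,b_{r-1}$ and hence also $G(t)$. By
\eqref{E:Newton} it follows that $A_r\cdot\hh_r=\hh_{r+1}$. Since $\hh_0=1$,
equation \eqref{E:one} now gives
\[
j_r\cdot1=A_{r-1}\dotsm A_1A_0\cdot1=\hh_r\qquad\text{for $1\le r<n$.}
\]
Being an $\F$-linear combination of translations, $j_r$ acts as multiplication by
the series $j_r\cdot1$. Hence $(j_{\mu_1}j_{\mu_2}\dotsm)\cdot1=\hh_\mu$, and (3)
is \eqref{E:one} for $z=j_{\mu_1}j_{\mu_2}\dotsm$.
\end{proof}

\section{Affine double Schur and $k$-double Schur functions}

\subsection{Definitions}
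Following \cite{LS}, the \defn{affine double Schur function} of $\la\in\B$ is
\[
\tF_\la=\sum_{\mu\in\B}K_{\la\mu}\,m_\mu\ \in\ \La^{(n)}.
\]
Let $\hL'_{(n)}=\prod_{\mu\in\B}S\hh_\mu$ be the ring of power series in
$\hh_1,\dotsc,\hh_{n-1}$. By Proposition~\ref{P:action}(1) and (3) its elements
annihilate $I_n$, so they pair with $\La^{(n)}$. The \defn{$k$-double Schur
functions} are the elements $s^{(k)}_\la\in\hL'_{(n)}$ such that
\[
\ip{\tF_\mu}{s^{(k)}_\la}=\delta_{\la\mu}\qquad\text{for $\la,\mu\in\B$,}
\]
and $\hL_{(n)}$ is their $S$-span. Their existence and uniqueness will be proved
along with the main theorem.

\subsection{The triangle}
Let $M=\bigoplus_{\mu\in\B}Sm_\mu\subset\La$, and let $\pi:M\to\La^{(n)}$ be the
projection. Define $S$-linear maps
\begin{align*}
\epsilon&:\La^{(n)}\to H^T(\Gr),&
f&\mapsto\sum_{\la\in\B}\ip f{\sigma_\la}\,[X_{w_\la}]^T,\\
\phi&:H^T(\Gr)\to M,&
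[X_{w_\la}]^T&\mapsto\sum_{\mu\in\B}K_{\la\mu}\,m_\mu.
\end{align*}
By Proposition~\ref{P:action}(1) the map $\epsilon$ is well defined, the sum
being finite for degree reasons. All three maps preserve degrees. By (G1) and
Proposition~\ref{P:action}(2),
\begin{equation}\label{E:local}
\iota_w^*\circ\epsilon=\epsilon_w\qquad\text{for all $w\in\tS_n$.}
\end{equation}

\begin{prop}\label{P:triangle}
The maps $\pi$, $\epsilon$ and $\phi$ are bijective, and
$\epsilon(\tF_\la)=[X_{w_\la}]^T$ for all $\la\in\B$.
\end{prop}
\begin{proof}
For $\eta\in\B$, Proposition~\ref{P:action}(3) and \eqref{E:m} give
\[
\phi\epsilon\pi(m_\eta)
=\sum_{\mu\in\B}\Bigl\langle m_\eta\,,\,\sum_{\la\in\B}K_{\la\mu}\sigma_\la
\Bigr\rangle m_\mu
=\sum_{\mu\in\B}\ip{m_\eta}{\hh_\mu}\,m_\mu=m_\eta.
\]
So $\phi\epsilon\pi=\id$. The modules $M$, $\La^{(n)}$ and $H^T(\Gr)$ have the
$S$-bases $\{m_\la\}$, $\{p_\la\}$ and $\{[X_{w_\la}]^T\}$ respectively, each
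with one element of degree $|\la|$ for each $\la\in\B$. In any given degree they
are therefore $\Q$-vector spaces of the same finite dimension. A product of
square matrices can be the identity only if every factor is invertible. Thus the
three maps are bijective, and $\epsilon\pi\phi=\id$ as well. It remains to note
that $\pi\phi([X_{w_\la}]^T)=\tF_\la$ by definition.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{T:main}
The $\tF_\la$ form an $S$-basis of $\La^{(n)}$. The $s^{(k)}_\la$ exist and are
unique, and their span $\hL_{(n)}$ is a Hopf algebra under the operations of
$\hL$. Moreover:
\begin{enumerate}
\item There are dual Hopf isomorphisms $\kappa:\hL_{(n)}\to H_T(\Gr)$ and
$\kappa^*:H^T(\Gr)\to\La^{(n)}$ with $\kappa(s^{(k)}_\la)=[X_{w_\la}]_T$ and
$\kappa^*([X_{w_\la}]^T)=\tF_\la$.
\item For all $w\in\tS_n$ we have
$\epsilon_w(\tF_\la)=\iota_w^*[X_{w_\la}]^T=\xi^{w_\la}(w)$.
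\item The map $\kappa':\hL'_{(n)}\to\prod_{v\in\tS_n^0}Sj_v$ that substitutes
$j_r$ for $\hh_r$ sends $s^{(k)}_\la$ to $j_{w_\la}$.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition~\ref{P:triangle} the $\tF_\la$ form a basis, and (2) follows from
\eqref{E:local}. By the definition of $\epsilon$, the equation
$\epsilon(\tF_\mu)=[X_{w_\mu}]^T$ says that
$\ip{\tF_\mu}{\sigma_\la}=\delta_{\la\mu}$. We also have
\begin{equation}\label{E:expand}
\sigma_\la=\sum_{\mu\in\B}\ip{m_\mu}{\sigma_\la}\,\hh_\mu\ \in\ \hL'_{(n)},
\end{equation}
because the difference of the two sides annihilates $M+I_n$, which is all of
$\La$ as $\pi$ is onto. So $s^{(k)}_\la=\sigma_\la$ has the required properties.
It is the only such series, since the $\tF_\mu$ span $\La^{(n)}$.

We next show that $\epsilon$ is a Hopf map. By \S\ref{SS:geometry} this can be
tested at the fixed points. Each $\iota_\nu^*\circ\epsilon=\epsilon_\nu$ is an
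$S$-algebra map, so $\epsilon$ is one. By \eqref{E:loop}, \eqref{E:local} and
Lemma~\ref{L:eps},
\[
(\iota_\nu^*\otimes\iota_{\nu'}^*)\circ\Delta\circ\epsilon=\epsilon_{\nu+\nu'}
=(\iota_\nu^*\otimes\iota_{\nu'}^*)\circ(\epsilon\otimes\epsilon)\circ\Delta,
\]
so $\epsilon$ respects coproducts. It respects the counits, which are
$\epsilon_0$ and $\iota_0^*$. A bialgebra map between Hopf algebras respects
antipodes. Hence $\kappa^*=\epsilon^{-1}$ is a Hopf isomorphism.

The transpose of $\La\to\La^{(n)}\xrightarrow{\epsilon}H^T(\Gr)$ is an injective
map $H_T(\Gr)\to\hL$ that respects all the Hopf operations. By the definition of
$\epsilon$ it sends $[X_{w_\la}]_T$ to $\sigma_\la=s^{(k)}_\la$. Its image
$\hL_{(n)}$ is thus a Hopf algebra, and its inverse on $\hL_{(n)}$ is the map
$\kappa$ of (1).

Finally, $j_{\mu_1}j_{\mu_2}\dotsm=\sum_{\eta\in\B}K_{\eta\mu}j_{w_\eta}$ by
Lemma~\ref{L:j}. By \eqref{E:expand}, the coefficient of $j_{w_\eta}$ in
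$\kappa'(s^{(k)}_\la)$ is the finite sum
$\sum_\mu K_{\eta\mu}\ip{m_\mu}{\sigma_\la}=\ip{\tF_\eta}{\sigma_\la}
=\delta_{\eta\la}$. This proves (3).
\end{proof}

\begin{rem}
The map $z\mapsto\kappa(z\cdot1)$ is an $S$-algebra isomorphism
$\Pet\to H_T(\Gr)$ with $j_v\mapsto[X_v]_T$, so Peterson's isomorphism is
recovered as a consequence. In \cite{LS} the map $\kappa$ is defined as $\kappa'$
followed by this isomorphism. By Theorem~\ref{T:main}(3) it agrees with ours.
\end{rem}

\section{An example}
Let $n=2$, and write $\al=\al_1=-\al_0$ and $h=\hh_1$. Setting $t=b_1$ in
\eqref{E:hh} gives $\Omega(b_1)/\Omega(b_0)=1-\al h$. Applying $A_0$, $A_1$ and
$A_0$ in turn to $1$, we find
\[
s^{(1)}_1=h,\qquad s^{(1)}_{11}=\frac{h^2}{1-\al h},\qquad
s^{(1)}_{111}=\frac{h^3}{1-\al h}.
\]
Thus $h^2=s^{(1)}_{11}-\al s^{(1)}_{111}$, and Proposition~\ref{P:action}(3)
yields
\[
\tF_1=m_1,\qquad\tF_{11}=m_{11},\qquad\tF_{111}=m_{111}-\al m_{11},
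\]
in agreement with the tables of \cite{LS}. For $\nu=(d,-d)$ we have
$\Omega_\nu=(1-\al h)^d$, so that $\epsilon_\nu(m_{1^r})=\binom dr(-\al)^r$ and
\[
\epsilon_\nu(\tF_{111})=-\al^3\binom{d+1}3.
\]
This vanishes for $d=0,1,-1$, which are the fixed points $\id$, $s_0$ and
$s_1s_0$. For $d=2$, the fixed point $w_{111}=s_0s_1s_0$, it equals the product
of inversions $\al_0\cdot s_0(\al_1)\cdot s_0s_1(\al_0)=-\al^3$.

\end{document}
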